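# The Rician Multi-Antenna Downlink with Unequal Estimation Errors: Capacity Region to Within a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines, to within a constant gap, the capacity region of a $K$-user multi-antenna downlink whose transmitter has only minimum mean squared error (MMSE) estimates of spatially correlated Rician fast-fading channels. The path losses and pilot powers may differ by powers of the transmit power $P$, provided that every estimation error is polynomially weaker than every channel. Earlier work characterized such channels at the level of degrees of freedom. The sum of three or more rates obeys the linear bound suggested by that theory, up to a constant. The sum of two rates can exceed its linear bound by as much as $\log\log P$, and we find this excess at every point of the region. It is achieved by a Kakeya-type constellation and cannot be achieved by rate splitting with Gaussian streams. The converse uses virtual receivers that redraw the estimation error, sample the messages from their posterior distribution, and then forget their channels.

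**Index Terms**—Broadcast channel, spatially correlated Rician fading, channel estimation, rate splitting, capacity region.

## I. Introduction

A base station (BS) with many antennas can serve several user equipments (UEs) at once, but only as well as it knows their channels. The downlink capacity region is known when the transmitter has perfect channel state information (CSI) [3]. When the channels are estimated from noisy pilots, finding the capacity is a long-standing open problem [4], [5].

The Massive MIMO literature approaches this setting through achievable rates [2]. Özdogan, Björnson and Larsson [1] treat spatially correlated Rician fading by splitting each channel into two parts. The known part combines the line-of-sight (LoS) component with the pilot observation. The remainder is an independent Gaussian error whose covariance does not involve the LoS component. This yields closed-form rates for maximum ratio processing, through a bound in which the receiver uses its CSI and then forgets it. Upper bounds on the capacity are not considered there.

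Known converses concern the degrees of freedom (DoF), that is, the coefficient of $\log P$. Suppose that the error variance of UE $k$ decays as $P^{-\alpha_k}$, with $\alpha_1\ge\dots\ge\alpha_K$. Davoodi and Jafar [6] settled a conjecture of Lapidoth, Shamai and Wigger [5] by bounding the sum DoF by $1+\alpha_2+\dots+\alpha_K$. Rate splitting (RS) [7], [8] attains this value, and Piovano and Clerckx [9] showed that it attains the entire DoF region. Unequal link strengths were studied at the same level of accuracy in [10]. Li, Yang and Shamai [11] investigated the constant-gap optimality of RS under perfect CSI.

### A. Main Contributions

These works leave three questions open. First, the counting argument in [6] loses a term of order $\log\log P$ per UE, and it is not known whether this term is present in the capacity. Second, it is not known whether Gaussian RS stays within a constant of capacity when the UEs have different CSI qualities. Third, no description of the region is accurate to a constant. We answer these questions under Assumptions 1 and 2 below, which cover all exponents $\alpha_k\in(0,1]$ and also allow unequal path losses.

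- We characterize the $K$-user capacity region to within a constant (Theorem 5). The same region applies to a cluster of BSs, whether or not they share their messages.
- We show that the $\log\log P$ term is absent from every sum of three or more rates. With equal path losses and $K\ge3$, the sum capacity is $(1+\alpha_2+\dots+\alpha_K)\log P+O(1)$.
- We show that the term is present for pairs. With equal path losses, $K=2$ and $\alpha_1>\alpha_2$, the sum capacity is $(1+\alpha_2)\log P+\log\log P+O(1)$. Gaussian RS falls short of this by an unbounded amount.

We adopt the channel model of [1] and its standard MMSE decomposition, which we use for a converse. Since the error is independent of everything the transmitter knows, it can be redrawn to create virtual receivers. We let each of them use its channel and then forget it, and we measure how much information is lost.

Several ingredients come from earlier work. Statistically equivalent receivers appear in converses such as [12], and conditionally independent copies were used in [13]. The bound on the probability that two codewords align is the basic estimate of [6]. Our constellation adapts the constructions of small Besicovitch (Kakeya) sets by Sawyer [14] and Keich [15]. Theorem 1 is the RS scheme of [7]–[9] with its losses tracked.

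## II. Channel and System Model

One or more BSs, with $M$ antennas in total, serve $K\ge2$ single-antenna UEs. Each UE has a serving BS with at least $K$ antennas. In channel use $t$, UE $k$ receives

$$y_k[t]=\mathbf h_k^H[t]\mathbf x[t]+z_k[t],\qquad \mathbf h_k[t]\sim\mathcal N_{\mathbb C}(\bar{\mathbf h}_k,\mathbf R_k),\tag{1}$$

where $z_k[t]\sim\mathcal N_{\mathbb C}(0,1)$. The channels and noises are mutually independent and independent over $k$ and $t$. The vector $\bar{\mathbf h}_k$ is the LoS component and $\mathbf R_k$ is the spatial covariance matrix.

**Assumption 1.** There are large-scale coefficients $\beta_k\in(0,1]$ and a constant $c_0\ge1$ such that

$$\|\bar{\mathbf h}_k\|^2\le c_0\beta_k,\qquad c_0^{-1}\beta_k\mathbf I_M\preceq\mathbf R_k\preceq c_0\beta_k\mathbf I_M.\tag{2}$$

With several BSs, this means that a given UE hears all of them at comparable strengths.

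A code of length $n$ carries independent uniform messages $W=(W_1,\dots,W_K)$ at rates $R_1,\dots,R_K$. The input is a function of $W$ and of the collection $\hat{\mathcal H}$ of all channel estimates in the block. It satisfies $\frac1n\sum_t\mathbb E\{\|\mathbf x[t]\|^2\}\le P$, where $P\ge1$. UE $k$ knows $\hat{\mathcal H}$ and its own channel. The capacity region $\mathcal C$ is the closure of the set of rate tuples that are achievable with vanishing error probability.

Logarithms are natural, $x^+=\max(x,0)$, $\iota=\sqrt{-1}$, and $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$. The floor of a complex number is taken separately in its real and imaginary parts.

## III. Channel Estimation

For each channel realization, the BSs observe $\mathbf y_k^p=\sqrt{p_k}\,\mathbf h_k+\mathbf n_k$ on a separate uplink. Here $p_k$ is the pilot power and $\mathbf n_k\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I_M)$ is independent noise.

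**Assumption 2.** There is a constant $\epsilon\in(0,1]$ such that $p_k\le P$ and $p_k\beta_l\ge P^\epsilon$ for all $k,l$.

**Lemma 1.** Let $\mathbf C_k=(\mathbf R_k^{-1}+p_k\mathbf I_M)^{-1}$. The MMSE estimate

$$\hat{\mathbf h}_k=\bar{\mathbf h}_k+\sqrt{p_k}\,\mathbf C_k\big(\mathbf y_k^p-\sqrt{p_k}\,\bar{\mathbf h}_k\big)\tag{3}$$

is independent of the error $\mathbf e_k=\mathbf h_k-\hat{\mathbf h}_k\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf C_k)$, and

$$\frac{1}{(1+c_0)p_k}\mathbf I_M\preceq\mathbf C_k\preceq\frac1{p_k}\mathbf I_M.\tag{4}$$

*Proof:* The first claim is [1, Lemma 1] with orthogonal pilots. The bounds follow from $\mathbf 0\preceq\mathbf R_k^{-1}\preceq c_0\beta_k^{-1}\mathbf I_M\preceq c_0p_k\mathbf I_M$. ∎

We express the results in terms of

$$\Lambda=\log P,\qquad q_k=\log p_k,\qquad \nu_k=-\log\beta_k.\tag{5}$$

Assumption 2 then reads $\nu_l+\epsilon\Lambda\le q_k\le\Lambda$. For a nonempty set $\mathcal S$ of UEs, define

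$$f(\mathcal S)=\Lambda-\max_{k\in\mathcal S}q_k+\sum_{k\in\mathcal S}(q_k-\nu_k).\tag{6}$$

When $\beta_k=1$ and $p_k=P^{\alpha_k}$, the inequalities $R_{\mathcal S}\le f(\mathcal S)$, divided by $\Lambda$, describe the DoF region in [9].

From now on, $C$ denotes a positive constant that depends only on $K,M,c_0,\epsilon$ and may change between occurrences. The same dependence applies to $O(1)$ terms.

## IV. Achievable Rates with Rate Splitting

Each message is split into a common part and a private part. Every UE decodes and removes all common parts before decoding its own private part. Both parts are sent by the serving BS alone.

Let $\mathbf b_k$ select one antenna of the BS that serves UE $k$. Let $\mathbf w_k$ be a unit vector that is supported on this BS and orthogonal to $\hat{\mathbf h}_l$ for all $l\ne k$, chosen as a function of those estimates only. The transmitted signal is

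$$\mathbf x=\sum_{k=1}^K\big(\sqrt P\,\varsigma_k^{\mathrm c}\,\mathbf b_k+\mathbf x_k\big),\tag{7}$$

scaled by a constant to meet the power constraint. Here $\mathbf x_k$ is the private signal. The common symbols $\varsigma_k^{\mathrm c}$ and the symbols $\varsigma_k$ used below are independent and $\mathcal N_{\mathbb C}(0,1)$.

### A. Achievable Rates with Gaussian Private Streams

The choice $\mathbf x_k=e^{a/2}\varsigma_k\mathbf w_k$ gives the following rates.

**Theorem 1.** Let $\max_k\nu_k\le a\le\Lambda$, and let $\rho_k\ge0$ satisfy $\sum_k\rho_k\le\Lambda-a$. Then the rates

$$R_k=\big(\rho_k+\min(a,q_k)-\nu_k-C\big)^+\tag{8}$$

are achievable.

*Proof:* See Appendix B. ∎

### B. Achievable Rates with a Swept Private Stream

Fix two distinct UEs $i,j$ and numbers $a$ and $D\ge\log16$ with $q_j+D\le a\le q_i$. Let $N$ be the largest odd integer with $16^N\le e^D$. Set $V=16^N$ and $A=e^a/V$, so that $A\ge e^{a-D}\ge p_j$.

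The private symbol of UE $i$ consists of uniform signs $\omega_1,\dots,\omega_{2N}$, a real variable $\xi\sim\mathcal N(0,1)$, and $\varsigma_i$, all independent. With $\tau_m=\tan(\pi m/N)$, define

$$\zeta=\sum_{m=1}^{2N}2^{2N-m}\omega_m+\iota\sqrt V\,\xi+\varsigma_i,\qquad \psi=\sum_{m=1}^{2N}2^{2N-m}\tau_m\omega_m.\tag{9}$$

Let $\mathbf w'$ be defined like $\mathbf w_j$, but supported on the BS that serves UE $i$. Let $\varphi$ be an independent uniform phase, drawn for each channel use as part of the code. The private signals are

$$\mathbf x_i=\sqrt A\Big(\zeta\mathbf w_i-\frac{e^{\iota\varphi}\psi}{\sqrt{p_j\beta_j}}\mathbf w'\Big),\qquad \mathbf x_j=e^{a/2}\varsigma_j\mathbf w_j,\qquad \mathbf x_k=\sqrt A\,\varsigma_k\mathbf w_k\quad(k\ne i,j).\tag{10}$$

**Theorem 2.** Let $i\ne j$, $D\ge0$ and $q_j+D\le a\le q_i$, and let $\rho_k\ge0$ satisfy $\sum_k\rho_k\le\Lambda-a$. Then the following rates are achievable:

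$$\begin{aligned}
R_i&=(\rho_i+a-\nu_i-C)^+,\\
R_j&=\big(\rho_j+q_j-\nu_j+\log(1+D)-C\big)^+,\\
R_k&=\big(\rho_k+\min(a,q_k)-D-\nu_k-C\big)^+,\qquad k\ne i,j.
\end{aligned}\tag{11}$$

*Proof:* See Appendix B. ∎

In one real dimension at UE $j$, the digit $\omega_m$ is multiplied by $1-\lambda\tau_m$, where $\lambda$ depends on the estimation error. The BS does not know $\lambda$. However, $\tau_m$ sweeps the whole real line, so some digit and its immediate successors are attenuated by a factor of order $N$. The interference therefore occupies a fraction of order $1/N$ of its usual volume. UE $j$ gains $\log N$ up to a constant, while each remaining UE $k\ne i,j$ gives up at most $D$.

## V. Outer Bounds with Virtual Receivers

Fix a code that is long and reliable enough for Fano's inequality to give $H(W_k\mid y_k,\mathbf h_k,\hat{\mathcal H})\le n$ for every $k$. Inside information quantities, variables without a time index denote whole sequences. We write $\mathsf H$ and $\mathsf I$ for entropy and mutual information *conditioned on $\hat{\mathcal H}$ and divided by $n$*. For a random sequence $b$, we write $\langle b\rangle=\frac1n\sum_t\mathbb E\{b[t]\}$. The codeword of a message tuple $w$ is $\mathbf x(w)$.

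### A. Probes and Their Levels

**Definition 1.** A *probe* $v$ of UE $k$ has the channel $\mathbf h_v=\hat{\mathbf h}_k+\mathbf e_v$, where $\mathbf e_v$ is a fresh independent copy of $\mathbf e_k$. It observes $Q_v[t]=\lfloor\mathbf h_v^H[t]\mathbf x[t]\rfloor$. Using fresh randomness, it draws a message tuple $W^v$ from the conditional law of $W$ given $(W_k,Q_v,\mathbf h_v,\hat{\mathcal H})$. With $\mathbf d_v=\mathbf x(W)-\mathbf x(W^v)$, its *level* and *excess level* are

$$a_v[t]=\big\lceil\max\big(q_k,\log\|\mathbf d_v[t]\|^2\big)\big\rceil,\qquad s_v[t]=a_v[t]-q_k\ge0.\tag{12}$$

The level measures how uncertain the probe is about the transmitted vector. For a set $\mathcal U$ of probes, $W^{\mathcal U}$ and $a_{\mathcal U}$ collect their samples and levels, and $\mu_{\mathcal U}[t]=\min_{u\in\mathcal U}a_u[t]$. The quantity $\kappa_k=\mathsf H(a_v\mid W^v)$ is the same for all probes $v$ of UE $k$.

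**Lemma 2.** Let $v$ be a probe of UE $k$, let $\mathcal U$ be a nonempty finite set of other probes, and let $l$ be any UE. Then

$$R_k\le\mathsf I(W;W^v)\le\Lambda-\nu_k-\langle s_v\rangle+C,\tag{13}$$

$$\mathsf I(W;W^v\mid W^{\mathcal U})\le\big\langle(\mu_{\mathcal U}-\nu_k-s_v)^+\big\rangle+\mathsf H(a_{\mathcal U},a_v\mid W^{\mathcal U})+C,\tag{14}$$

$$\mathsf H(W_l\mid W^{\mathcal U})\le\langle\mu_{\mathcal U}\rangle-\nu_l+\mathsf H(a_{\mathcal U}\mid W^{\mathcal U})+C.\tag{15}$$

If $\mathcal U=\{u\}$ and $u$ is also a probe of UE $k$, then $\mu_{\mathcal U}-\nu_k$ in (14) may be replaced by $s_u$. For every probe $u\ne v$,

$$\kappa_k\le\log\Big(1+\min\big\{\langle s_v\rangle,\langle|a_v-a_u|\rangle\big\}\Big)+C.\tag{16}$$

Finally, if $\mathcal V$ consists of between $2$ and $K$ probes and $\langle|a_u-a_{u'}|\rangle\le\delta$ for all $u,u'\in\mathcal V$, then

$$\mathsf H(a_{\mathcal V}\mid W^u)\le C\log(2+\delta),\qquad u\in\mathcal V.\tag{17}$$

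*Proof:* See Appendix C. ∎

The term $-\langle s_v\rangle$ in (13) is the price of forgetting $\mathbf h_v$. A level takes about $\log P$ values, so describing it directly costs $\log\log P$, which is the loss in [6]. By (16), the cost is bounded whenever two probes have nearly the same level. The proofs below show that any disagreement between levels reduces the rates linearly, while it raises the cost only logarithmically.

### B. Outer Bound for Three or More UEs

**Theorem 3.** Every rate tuple in $\mathcal C$ satisfies

$$R_{\mathcal S}\le f(\mathcal S)+C\qquad\text{whenever }|\mathcal S|=1\text{ or }|\mathcal S|\ge3.\tag{18}$$

*Proof:* See Appendix D. ∎

### C. Outer Bound for Two UEs

Let $T_k=R_k+\nu_k$. This is roughly the logarithm of the power that UE $k$ would need in the absence of interference. For $i\ne j$ with $q_i\ge q_j$, define the margin

$$D_{ij}=\min\Big\{\min(T_i,q_i)-q_j,\ \min_{k\ne i,j}\big[\min(T_i,q_i,q_k)-T_k\big]\Big\},\tag{19}$$

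where the second entry is omitted if $K=2$.

**Theorem 4.** Every rate tuple in $\mathcal C$ satisfies

$$R_i+R_j\le f(\{i,j\})+\log(1+D_{ij}^+)+C\qquad\text{whenever }i\ne j,\ q_i\ge q_j.\tag{20}$$

*Proof:* See Appendix D. ∎

The bound on a pair thus depends on the rates of all other UEs. A single additional UE that has no margin removes the logarithmic term.

## VI. Capacity Region and Asymptotic Analysis

### A. Capacity Region

Let $\mathcal O(c)$ be the set of nonnegative rate tuples that satisfy (18) and (20) with $c$ in place of $C$. The inner and outer bounds match.

**Theorem 5.** Under Assumptions 1 and 2, there are constants $c_1,c_2$, depending only on $K,M,c_0,\epsilon$, such that $\mathcal C\subseteq\mathcal O(c_1)$ and

$$(R_1,\dots,R_K)\in\mathcal O(c_1)\ \Longrightarrow\ \big((R_1-c_2)^+,\dots,(R_K-c_2)^+\big)\in\mathcal C.\tag{21}$$

The latter rates are achievable without sharing messages between BSs.

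*Proof:* See Appendix E. ∎

### B. Sum Capacity

**Corollary 1.** The sum capacity is

$$\begin{cases}f(\{1,2\})+\log\big(1+|\log(p_1/p_2)|\big)+O(1),&K=2,\\ f(\{1,\dots,K\})+O(1),&K\ge3.\end{cases}\tag{22}$$

*Proof:* The upper bounds follow from Theorems 3 and 4, since $D_{ij}\le q_i-q_j$. For $K=2$, apply Theorem 2 with $a=q_i$ and $D=q_i-q_j$. For $K\ge3$, apply Theorem 1 with $a=\max_kq_k$. ∎

### C. Discussion on Gaussian Rate Splitting

By *Gaussian RS* we mean a superposition of any number of independent Gaussian streams whose covariances may depend on the estimates. Each UE decodes a fixed set of streams, including all that carry its message, and treats the others as noise. The rates are limited by the corresponding Gaussian mutual informations.

**Corollary 2.** Gaussian RS satisfies $R_i+R_j\le f(\{i,j\})+C$ for every pair. As $P\to\infty$, it achieves the whole capacity region to within a constant if and only if $\max_kp_k/\min_kp_k$ stays bounded.

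*Proof:* See Appendix E. ∎

As an example, take $K=3$, $\beta_k=1$ and $(p_1,p_2,p_3)=(P,P^{1/2},P^{1/4})$, and ignore bounded terms. Fix $R_1=\Lambda$ and $R_3=\Lambda/4-\Delta$ with $0\le\Delta\le\Lambda/4$. Gaussian RS gives $R_2=\Lambda/2$ for every $\Delta$. The largest achievable rate is $R_2=\Lambda/2+\log(1+\Delta)$, so the gain rises from zero to $\log\log P$ as UE 3 backs off.

## VII. Conclusion

This paper determined the downlink capacity region to within a constant for correlated Rician channels with unequal MMSE estimation errors. The region is the polytope suggested by the DoF theory, with a logarithmic bulge on each face that belongs to two UEs with different pilot powers. Rate splitting with at most one non-Gaussian stream achieves it.

The constants were not optimized, and the result makes no claim of a useful gain at practical powers. The analysis does not cover errors that fail to decay polynomially, such as those caused by pilot contamination. It also does not cover fading with memory or BSs with fewer antennas than UEs.

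## Appendix A: Useful Results

**Lemma 3.** An integer-valued variable $Z$ satisfies $H(Z)\le\log(1+\mathbb E|Z|)+C$. A Gaussian-integer-valued variable $Z$ satisfies $H(Z)\le\log(1+\mathbb E|Z|^2)+C$. In the latter case, suppose that $|Z|\le Ge^{\ell/2}$, where $\mathbb E\{G^2\}\le C$ and $\ell\ge0$ is a function of a variable $U$. Then $H(Z\mid U)\le\mathbb E\{\ell\}+C$.

*Proof:* Bound the entropy by the cross-entropy with the law proportional to $e^{-|z|/(1+\mathbb E|Z|)}$ or to $e^{-|z|^2/(1+\mathbb E|Z|^2)}$. The normalizing sums are at most $C(1+\mathbb E|Z|)$ and $C(1+\mathbb E|Z|^2)$. For the last claim, Jensen's inequality gives

$$H(Z\mid U)\le\mathbb E\log\big(1+e^\ell\,\mathbb E\{G^2\mid U\}\big)+C\le\mathbb E\{\ell\}+\log(1+\mathbb E\{G^2\})+C.\qquad∎$$

**Lemma 4.** If $\chi$ is complex Gaussian with variance $\sigma^2$ and any mean, then $\Pr\{|\chi|^2\le x\}\le x/\sigma^2$ and $\mathbb E\{(\log(\sigma^2/|\chi|^2))^+\}\le1$.

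*Proof:* The density is at most $1/(\pi\sigma^2)$, which gives the first bound. Integrating it gives the second. ∎

**Lemma 5.** Let $y=\gamma\zeta+\eta$, where $\gamma$ is a function of a state $U$ that is independent of $\zeta$. With $\mathrm h$ denoting differential entropy,

$$I(\zeta;y\mid U)\ge\mathrm h(\zeta)+\mathbb E\log|\gamma|^2-\log(\pi e\,\mathbb E|\eta|^2).$$

The disturbance $\eta$ may depend on $\zeta$.

*Proof:* We have $\mathrm h(\zeta\mid y,U)\le\mathrm h(\eta/\gamma\mid U)\le\log(\pi e\,\mathbb E|\eta|^2)-\mathbb E\log|\gamma|^2$. ∎

## Appendix B: Proof of Theorem 1 and Theorem 2

We use independent i.i.d. codebooks and the standard coding theorems for memoryless point-to-point and multiple-access channels [16]. All information quantities at UE $l$ are conditioned on its state, which consists of $\mathbf h_l$, the estimates and $\varphi$.

*1) Powers.* Since $N$ is odd,

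$$|\cos(\pi m/N)|\ge\sin\frac{\pi}{2N}\ge\frac1N\qquad\text{for every integer }m.\tag{23}$$

Hence $|\tau_m|\le1$ for $m\le N/4$, and $|\tau_m|\le N\le4m$ otherwise. It follows that $\mathbb E\{\psi^2\}\le CV$. We also have $\mathbb E|\zeta|^2\le CV$ and $p_j\beta_j\ge1$. In both schemes, each private beam therefore carries power at most $Ce^a$, and (7) has power at most $CP$. Scaling it by a constant is equivalent to raising the noise variance to a constant, so below we only use $\mathbb E|z_l|^2\le C$.

*2) Effective gains.* Call a variable $\chi$ *regular* if $\mathbb E|\chi|^2\le C$ and $\mathbb E\big|\log|\chi|^2\big|\le C$. By (2), (4) and Lemma 4, the following variables are regular:

- each entry of $\mathbf h_l/\sqrt{\beta_l}$;
- $\mathbf h_k^H\mathbf w_k/\sqrt{\beta_k}$, because $\mathbf w_k$ is independent of $\mathbf h_k$;
- $\sqrt{p_l}\,\mathbf h_l^H\mathbf w_k=\sqrt{p_l}\,\mathbf e_l^H\mathbf w_k$ for $l\ne k$, because $\mathbf w_k$ is independent of $\mathbf e_l$.

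The same holds with $\mathbf w'$ in place of $\mathbf w_j$.

*3) Common streams.* At UE $l$, the private signals and the noise have mean power at most $C(1+\beta_le^a)\le C\beta_le^a$, since $a\ge\nu_l$. For any set $\mathcal S$ and any $k\in\mathcal S$, the chain rule and Lemma 5 give

$$I(\varsigma^{\mathrm c}_{\mathcal S};y_l\mid\varsigma^{\mathrm c}_{\mathcal S^c})\ge I\big(\varsigma_k^{\mathrm c};y_l\mid\{\varsigma^{\mathrm c}_{k'}\}_{k'\ne k}\big)\ge\Lambda-a-C.$$

Every UE can thus decode the common streams at the rates $(\rho_k-C)^+$ and subtract them.

*4) Gaussian private streams.* The remaining interference and noise at UE $k$ have mean power at most $C(1+e^a/p_k)$. By Lemma 5, the private rate is at least $a-\nu_k-(a-q_k)^+-C$. This proves Theorem 1. It also proves Theorem 2 when $D<\log16$, so we now assume $D\ge\log16$ and use (10).

*5) UEs other than $j$.* For $k\ne i,j$, the same calculation with signal power $A\ge e^{a-D}$ gives the private rate in (11).

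At UE $i$, everything except $\sqrt A\,\zeta\,\mathbf h_i^H\mathbf w_i$ has mean power at most $C(1+e^a/p_i)\le C$. The digit sum in $\zeta$ is uniform on $\sqrt V$ distinct integers. The density of $\zeta$ is therefore at most $C/V$, and $\mathrm h(\zeta)\ge\log V-C$. Lemma 5 gives the private rate $\log(AV)-\nu_i-C=a-\nu_i-C$.

*6) UE $j$.* The interference plus noise equals $\sqrt{A/p_j}\,J$, where

$$J=\gamma\zeta-\gamma'\psi+z',\qquad\gamma=\sqrt{p_j}\,\mathbf h_j^H\mathbf w_i,\qquad\gamma'=e^{\iota\varphi}\mathbf h_j^H\mathbf w'/\sqrt{\beta_j}.$$

The term $z'$ collects the noise and the streams of the UEs $k\ne i,j$. Given the state, it is Gaussian with a variance $\sigma^2$, and $\mathbb E\{\sigma^2\}\le C$ because $A\ge p_j$. Set

$$\lambda=\operatorname{Re}(\gamma'/\gamma),\qquad\Gamma=1+\lambda^{-2}+(|\gamma'|^2+\sigma^2)/|\gamma|^2.$$

Both $\gamma$ and $\gamma'$ are regular, and $\lambda$ equals $|\gamma'/\gamma|$ times the cosine of a uniform phase. Hence $\lambda\ne0$ almost surely and $\mathbb E\log\Gamma\le C$.

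Fix the state. Then

$$\operatorname{Re}(J/\gamma)=\sum_{m=1}^{2N}2^{2N-m}(1-\lambda\tau_m)\omega_m+\operatorname{Re}(\varsigma_i+z'/\gamma).\tag{24}$$

Write $1/\lambda=\tan\theta$ with $\theta\in(0,\pi)$, and let $m_0=\lceil N\theta/\pi\rceil\in\{1,\dots,N\}$. For $r\ge0$, the angle $\theta_r=\pi(m_0+r)/N$ satisfies $|\theta_r-\theta|\le\pi(r+1)/N$. By (23),

$$|\cos\theta|\le|\cos\theta_r|+|\theta_r-\theta|\le\big(1+\pi(r+1)\big)|\cos\theta_r|.$$

Since $1/\cos^2\theta=1+\lambda^{-2}$, we obtain

$$|1-\lambda\tau_{m_0+r}|=|\lambda|\frac{|\sin(\theta_r-\theta)|}{|\cos\theta\cos\theta_r|}\le\frac{14(r+1)^2}{N}\Big(|\lambda|+\frac1{|\lambda|}\Big).\tag{25}$$

We have $(|\lambda|+1/|\lambda|)^2\le2\Gamma$, $\sum_r4^{-r}(r+1)^4<\infty$ and $4^{2N-m_0}\ge N^2$. Given $\omega_1,\dots,\omega_{m_0-1}$, the variance of (24) is therefore at most $C4^{2N-m_0}\Gamma/N^2$. These signs have entropy $(m_0-1)\log2$, so

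$$\mathrm h\big(\operatorname{Re}(J/\gamma)\big)\le\tfrac12\log(V\Gamma)-\log N+C.$$

The imaginary part of $J/\gamma$ has variance at most $CV\Gamma$. Adding the two entropies and $\log|\gamma|^2$, and averaging over the state, gives $\mathrm h(J)\le\log V-\log N+C$.

The interference plus noise thus has differential entropy at most $a-q_j-\log N+C$. The desired Gaussian signal is independent of it and has differential entropy at least $a-\nu_j-C$. The private rate of UE $j$ is consequently at least $q_j-\nu_j+\log N-C$. Since $D<(N+2)\log16$, we have $\log N\ge\log(1+D)-C$, and Theorem 2 follows.

## Appendix C: Proof of Lemma 2

Conditionally on $\hat{\mathcal H}$, Definition 1 has three consequences.

- **(P1)** The triples $(W,W^v,\mathbf h_v)$ and $(W^v,W,\mathbf h_v)$ have the same law. In particular, $W^v$ is uniform and independent of $\mathbf h_v$.
- **(P2)** The pairs $(\mathbf h_v,W^v)$ of different probes are independent given $W$.
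- **(P3)** $W^v_k=W_k$, and $|\mathbf h_v^H[t]\mathbf d_v[t]|\le\sqrt2$ for all $t$.

Let $Q_k[t]=\lfloor\mathbf h_k^H[t]\mathbf x[t]\rfloor$. Since $\mathbb E|y_k[t]-Q_k[t]|^2\le3$, we have $\mathsf I(W;y_k\mid Q_k,\mathbf h_k)\le\log3$. By Lemma 3, the entropy of $Q_k[t]$ given $(\mathbf h_k,\hat{\mathcal H})$ is at most

$$\mathbb E\log\big(1+\|\mathbf h_k[t]\|^2/\beta_k\big)+\log\big(1+\beta_k\mathbb E\|\mathbf x[t]\|^2\big)+C.$$

With Fano's inequality, the power constraint and $\beta_kP\ge1$, these two facts give

$$\mathsf H(W_k\mid Q_k,\mathbf h_k)\le C,\qquad\mathsf H(Q_k\mid\mathbf h_k)\le\Lambda-\nu_k+C.\tag{26}$$

The same bounds hold for every probe of UE $k$.

*Proof of (13).* The lower bound follows from $W_k^v=W_k$. For the upper bound, note that $\mathbf h_v$ is independent of $W$ and, by (P1), of $W^v$. Expanding $\mathsf I(W,\mathbf h_v;W^v)$ in two ways gives

$$\mathsf I(W;W^v)=\mathsf I(W;W^v\mid\mathbf h_v)-\mathsf I(\mathbf h_v;W,W^v).$$

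By data processing and (26), the first term on the right is at most $\mathsf H(W_k,Q_v\mid\mathbf h_v)\le\mathsf H(Q_v\mid\mathbf h_v)+C$.

Given $(W,W^v)$, property (P3) confines $\mathbf h_v$ to the set on which $|\mathbf h^H[t]\mathbf d_v[t]|\le\sqrt2$ for all $t$. By (4), Lemma 4 and independence over time, the prior probability of this set is at most

$$\prod_t\min\big(1,Cp_k/\|\mathbf d_v[t]\|^2\big)\le\prod_tCe^{-s_v[t]}.$$

A law supported on a set of prior probability $x$ has relative entropy at least $-\log x$ with respect to the prior. Hence $\mathsf I(\mathbf h_v;W,W^v)\ge\langle s_v\rangle-C$, and

$$\mathsf I(W;W^v)\le\mathsf H(Q_v\mid\mathbf h_v)-\langle s_v\rangle+C.\tag{27}$$

Together with (26), this proves (13).

*Proof of (14).* Draw one more channel $\mathbf h'=\hat{\mathbf h}_k+\mathbf e'$ with a fresh error, and let $Q'=\lfloor\mathbf h'^H\mathbf x(W^v)\rfloor$ symbol by symbol. By (P1), $\mathsf H(Q'\mid\mathbf h')=\mathsf H(Q_v\mid\mathbf h_v)$. Using (P2), data processing and (27), in this order, we get

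$$\begin{aligned}
\mathsf I(W;W^v\mid W^{\mathcal U})&=\mathsf I(W;W^v)-\mathsf I(W^{\mathcal U};W^v)\\
&\le\mathsf I(W;W^v)-\mathsf I(W^{\mathcal U};Q'\mid\mathbf h')\\
&\le\mathsf H(Q'\mid W^{\mathcal U},\mathbf h')-\langle s_v\rangle+C.
\end{aligned}\tag{28}$$

To bound the last entropy, first reveal $(a_{\mathcal U},a_v)$, at the cost $\mathsf H(a_{\mathcal U},a_v\mid W^{\mathcal U})$. At each time, choose the first $u\in\mathcal U$ with $a_u=\mu_{\mathcal U}$. Omitting the time index, it remains to describe $Z=Q'-\lfloor\mathbf h'^H\mathbf x(W^u)\rfloor$, which satisfies

$$|Z|\le\sqrt2+|\mathbf h'^H\mathbf d_v|+|\mathbf h'^H\mathbf d_u|.$$

By (P3) and (12),

$$|\mathbf h'^H\mathbf d_v|\le\big(\sqrt2+\sqrt{p_k}\,\|\mathbf e'-\mathbf e_v\|\big)e^{s_v/2},\qquad|\mathbf h'^H\mathbf d_u|\le\frac{\|\mathbf h'\|}{\sqrt{\beta_k}}\,e^{(\mu_{\mathcal U}-\nu_k)/2}.\tag{29}$$

Both prefactors have bounded second moments. Lemma 3 applies with $\ell=\max(s_v,\mu_{\mathcal U}-\nu_k)$, and inserting the result in (28) gives (14).

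If $\mathcal U=\{u\}$ and $u$ is a probe of UE $k$, the first bound in (29) also holds for $u$. We may then take $\ell=\max(s_v,s_u)$, which gives the stated variant.

*Proof of (15).* The true channel $\mathbf h_l$ is independent of $(W,W^{\mathcal U})$ given $\hat{\mathcal H}$. Thus (26) gives $\mathsf H(W_l\mid W^{\mathcal U})\le\mathsf H(Q_l\mid W^{\mathcal U},\mathbf h_l)+C$. Reveal $a_{\mathcal U}$, choose $u$ as above, and apply Lemma 3 to $Q_l-\lfloor\mathbf h_l^H\mathbf x(W^u)\rfloor$ with $\ell=\mu_{\mathcal U}-\nu_l\ge0$.

*Proof of (16) and (17).* The integer $a_v[t]-\lceil q_k\rceil$ lies between $0$ and $s_v[t]$. Lemma 3 and concavity therefore give

$$\mathsf H(a_v)\le\log(1+\langle s_v\rangle)+C,\qquad\mathsf H(a_v-a_u)\le\log\big(1+\langle|a_v-a_u|\rangle\big)+C.\tag{30}$$

Clearly $\kappa_k\le\mathsf H(a_v)$. Moreover, $a_v$ is symmetric in $W$ and $W^v$, so (P1) and (P2) yield

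$$\kappa_k=\mathsf H(a_v\mid W)=\mathsf H(a_v\mid W,a_u)\le\mathsf H(a_v-a_u).$$

This proves (16). Finally, $\mathsf H(a_{\mathcal V}\mid W^u)\le\mathsf H(a_u\mid W^u)+\sum_{u'\ne u}\mathsf H(a_{u'}-a_u)$, so (17) follows from (16) and (30).

## Appendix D: Proof of Theorem 3 and Theorem 4

It suffices to prove the bounds for the fixed code, since they are continuous in the rates. We repeatedly use that $C\log(2+\delta)$ is at most $\epsilon\delta/4$ plus a constant.

By (P1), $\langle\|\mathbf d_v\|^2\rangle\le4P$, and hence $\langle(a_v-\Lambda)^+\rangle\le1+\log5$. If $0\le b\le a_v$ and $b'\ge\epsilon\Lambda$, then $\min(b,b')\ge\epsilon\min(b,\Lambda)\ge\epsilon b-\epsilon(a_v-\Lambda)^+$. For such sequences,

$$\langle\min(b,b')\rangle\ge\epsilon\langle b\rangle-C.\tag{31}$$

### A. Proof of Theorem 3

The case $|\mathcal S|=1$ follows from (13). Let $|\mathcal S|\ge3$, and let $l\in\mathcal S$ maximize $q_l$. Take one probe of each of the other $m=|\mathcal S|-1\ge2$ UEs in $\mathcal S$, and let $\delta$ be the largest value of $\langle|a_u-a_{u'}|\rangle$ among these probes. Number the UEs and their probes $1,\dots,m$ so that $\langle(a_2-a_1)^+\rangle\ge\delta/2$. Write $\mu_k=\min(a_1,\dots,a_k)$ and $r_k=q_k-\nu_k\ge\epsilon\Lambda$.

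The samples determine all messages in $\mathcal S$ except $W_l$, so

$$R_{\mathcal S}\le\mathsf I(W;W^1,\dots,W^m)+\mathsf H(W_l\mid W^1,\dots,W^m).$$

The chain rule, (13)–(15) and (17) give

$$R_{\mathcal S}\le\Lambda-\nu_l+\Big\langle r_1-a_1+\sum_{k=2}^m(\mu_{k-1}-a_k+r_k)^++\mu_m\Big\rangle+C\log(2+\delta).$$

Checking the cases $a_k\le\mu_{k-1}$ and $a_k>\mu_{k-1}$ shows that

$$(\mu_{k-1}-a_k+r_k)^+=r_k+\mu_{k-1}-\mu_k-\min\big((a_k-\mu_{k-1})^+,r_k\big).$$

The differences $\mu_{k-1}-\mu_k$ telescope to $a_1-\mu_m$, and $\Lambda-\nu_l+\sum_{k=1}^mr_k=f(\mathcal S)$. Keep only the subtracted term with $k=2$ and apply (31). This gives

$$R_{\mathcal S}\le f(\mathcal S)-\frac{\epsilon\delta}2+C\log(2+\delta)\le f(\mathcal S)-\frac{\epsilon\delta}4+C,\tag{32}$$

which proves Theorem 3. It also bounds $\delta$, so (16) gives

$$\kappa_j\le\log\big(1+(f(\mathcal S)-R_{\mathcal S})^+\big)+C,\qquad j\in\mathcal S\setminus\{l\}.\tag{33}$$

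### B. Proof of Theorem 4

Let $g=R_i+R_j-f(\{i,j\})$, where $f(\{i,j\})=\Lambda+q_j-\nu_i-\nu_j$. We may assume that $g\ge0$. Let $u$ be a probe of UE $j$. Applying (13) and (15) to $R_i+R_j\le\mathsf I(W;W^u)+\mathsf H(W_i\mid W^u)$ gives

$$g\le\kappa_j+C.\tag{34}$$

The margin $D_{ij}$ is the smallest of the numbers

$$T_i-q_j,\qquad q_i-q_j,\qquad\min(q_i,q_k)-T_k,\qquad T_i-T_k\qquad(k\ne i,j).$$

It therefore suffices to prove $\kappa_j\le\log(1+X^+)+C$ for each number $X$ in this list.

*1) $X=T_i-q_j$.* By (13) and the definition of $g$,

$$\langle s_u\rangle\le\Lambda-\nu_j-R_j+C=T_i-q_j-g+C.\tag{35}$$

The claim follows from (16).

*2) $X=q_i-q_j$.* Let $v$ be a probe of UE $i$ and set $\delta=\langle s_u\rangle+\langle s_v\rangle$. By (30), $\mathsf H(a_u,a_v)\le C\log(2+\delta)$. Expand $R_i+R_j\le\mathsf I(W;W^u,W^v)$ starting with $W^u$, and use (13) and (14):

$$\begin{aligned}
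R_i+R_j&\le\Lambda-\nu_j-\langle s_u\rangle+\langle(a_u-\nu_i-s_v)^+\rangle+C\log(2+\delta)\\
&=f(\{i,j\})-\langle\min(s_v,a_u-\nu_i)\rangle+C\log(2+\delta).
\end{aligned}$$

Since $a_u-\nu_i\ge\epsilon\Lambda$, (31) gives $g\le-\epsilon\langle s_v\rangle+C\log(2+\delta)$. Starting with $W^v$ instead gives $g\le q_i-q_j-\epsilon\langle s_u\rangle+C\log(2+\delta)$. Adding the two inequalities shows that $\delta\le C(1+q_i-q_j)$, and (16) applies.

*3) $X=\min(q_i,q_k)-T_k$.* Take $\mathcal S=\{i,j,k\}$. Since $q_i\ge q_j$, the maximizer $l$ can be chosen different from $j$. By (6), $f(\mathcal S)-R_{\mathcal S}=X-g\le X$, so (33) applies.

*4) $X=T_i-T_k$.* Let $v$ be a second probe of UE $j$ and set $\delta=\langle|a_u-a_v|\rangle$. Then

$$R_i+R_j+R_k\le\mathsf I(W;W^u,W^v)+\mathsf H(W_i\mid W^u,W^v)+\mathsf H(W_k\mid W^u,W^v).$$

By (13), the variant of (14), and (17), the first term is at most $\Lambda-\nu_j-\langle\min(s_u,s_v)\rangle+C\log(2+\delta)$. Applying (15) and (17) to the other two terms gives

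$$g+T_k\le\langle\min(a_u,a_v)\rangle+C\log(2+\delta).$$

The two probes have the same law, so $\langle\min(a_u,a_v)\rangle=\langle a_u\rangle-\delta/2$. By (35), $\langle a_u\rangle\le T_i+C$. Hence $\delta\le C(1+(T_i-T_k)^+)$, and (16) applies.

These four cases and (34) prove Theorem 4.

## Appendix E: Proof of Theorem 5 and Corollary 2

### A. Proof of Theorem 5

Theorems 3 and 4 give $\mathcal C\subseteq\mathcal O(c_1)$ for a suitable $c_1$. Fix a tuple in $\mathcal O(c_1)$. We will choose a level $a$ and shares $\rho_k\ge0$ with $\sum_k\rho_k\le\Lambda-a+c_1$ such that (8) or (11), without the constant $C$, dominates the tuple. Replacing each $\rho_k$ by $(\rho_k-c_1)^+$ then makes the shares admissible and proves (21).

*Case 1: $D_{ij}>0$ for some pair.* Use Theorem 2 with $a=\min(T_i,q_i)$ and $D=D_{ij}$. By (19), $q_j+D\le a\le q_i$, and $T_k\le\min(a,q_k)-D$ for $k\ne i,j$. These UEs need no common rate. Set

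$$\rho_i=T_i-a,\qquad\rho_j=\big(T_j-q_j-\log(1+D)\big)^+.$$

If $\rho_j>0$, then $\rho_i+\rho_j\le\Lambda-a+c_1$ by (20). If $\rho_j=0$, the same inequality follows from (18) with $\mathcal S=\{i\}$.

*Case 2: $D_{ij}\le0$ for all pairs.* Then $R_{\mathcal S}\le f(\mathcal S)+c_1$ for every $\mathcal S$, and this is the only property we use. Let $l$ maximize $\min(T_l,q_l)$, and let $a$ be the maximum. Then $\max_k\nu_k\le a\le\Lambda$. Use Theorem 1 with $\rho_k=(T_k-q_k)^+$. Since $a\ge\min(T_k,q_k)$, we have $\rho_k+\min(a,q_k)\ge T_k$ for all $k$.

Let $\mathcal S=\{l\}\cup\{k:T_k>q_k\}$. Every $k\in\mathcal S\setminus\{l\}$ satisfies $q_k\le a\le q_l$, so $l$ has the largest pilot power in $\mathcal S$. Therefore

$$a+\sum_k\rho_k=T_l+\sum_{k\in\mathcal S\setminus\{l\}}(T_k-q_k)=\Lambda+R_{\mathcal S}-f(\mathcal S)\le\Lambda+c_1.$$

This proves Theorem 5.

### B. Proof of Corollary 2

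Let $q_i\ge q_j$, and let $\boldsymbol\Sigma$ be the total covariance of the streams that UE $j$ does not decode. The streams that it does decode carry a total rate of at most $\Lambda-\nu_j+C-\mathbb E\log(1+\mathbf h_j^H\boldsymbol\Sigma\mathbf h_j)$. The rest of the message of UE $i$ has rate at most

$$\mathbb E\log(1+\mathbf h_i^H\boldsymbol\Sigma\mathbf h_i)\le\mathbb E\log(1+\beta_i\|\boldsymbol\Sigma\|_2)+C.$$

Condition on the estimates and apply (4) and Lemma 4 to the projection of $\mathbf h_j$ on a principal eigenvector of $\boldsymbol\Sigma$. This gives

$$\mathbb E\log(1+\mathbf h_j^H\boldsymbol\Sigma\mathbf h_j)\ge\mathbb E\log(1+\|\boldsymbol\Sigma\|_2/p_j)-C.$$

Since $p_j\beta_i\ge1$, we have $1+\beta_ix\le p_j\beta_i(1+x/p_j)$ for $x\ge0$. Adding the two rate bounds yields $R_i+R_j\le f(\{i,j\})+C$.

Theorem 2 exceeds this bound by $\log(1+q_i-q_j)-C$, which is unbounded if the ratio of the pilot powers is unbounded. If the ratio is bounded, so is every $D_{ij}^+$. Case 2 above then applies to the whole capacity region with a larger constant, and it uses only Gaussian streams. ∎
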